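\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf Average-Case Convergence Rates for Parameter\\[0.08in] Estimation under Finite Mixture Models}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The minimax rate for estimating the mixing measure of a $k$-component mixture is no faster than $n^{-1/(4k-2)}$, which suggests that the parameters cannot be learned unless $k$ is very small. We show that this deterioration of the exponent disappears when the risk is averaged over the parameters, and we determine the average-case rates. Let the weights and atoms have any bounded, positive prior density. For univariate Gaussian mixtures with unknown means and variances, the Bayes risk in Wasserstein distance is of exact order $n^{-1/3}$ for every $k\geq2$. With unknown means and covariance matrices in dimension $d\geq2$, it is of exact order $n^{-1/2}$. For strongly identifiable families with a $d$-dimensional parameter, it is of order $n^{-k/(4k-2)}$ when $d=1$, $n^{-1/2}$ up to a necessary logarithmic factor when $d=2$, and $n^{-1/2}$ when $d\geq3$. These rates are attained by a moment-type estimator which does not use the prior, and by the maximum likelihood estimator up to logarithms. The main tool is a uniform multiscale inequality for location-scale Gaussian mixtures, in which each component contributes only through its own distance to the cluster being estimated.
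\end{abstract}

\section{Introduction}

Finite mixtures are fitted largely because their parameters describe subpopulations of interest. The theory of estimating these parameters, initiated by \citet{chen1995} and formulated in Wasserstein distance by \citet{nguyen2013}, has reached a discouraging conclusion. For strongly identifiable families, the minimax rate with $k$ components is $n^{-1/(4k-2)}$ \citep{heinrich2018,wu2020,doss2023,wei2023}. Gaussian mixtures with unknown variances are harder still: the rate is $n^{-1/12}$ for two components \citep{hardt2015}, and overfitting slows even the pointwise rate \citep{ho2016aos,zhang2026}. The sample size required for a given accuracy is thus a power of the inverse accuracy whose exponent grows with $k$.

\citet{manole2022} pointed out that such results are hard to reconcile with the routine success of mixture models in applications. They explained part of the discrepancy by showing that only some of the fitted components converge slowly. \citet{le2026} extended their uniform bounds to multivariate parameters and vanishing weights, and \citet{nguyen2026} made the dependence on the minimal separation explicit for Gaussian location mixtures. These works describe what happens near a bad configuration. They do not say how much the bad configurations matter. Nor do the pointwise $n^{-1/2}$ rates of \citet{ho2016ejs}, whose constants blow up as components approach one another.

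The classical way to settle this is to replace the maximum risk by the average risk. The answer cannot be read off from bounds in terms of the minimal separation $\Delta$. Such bounds have the form $\Delta^{-ck}n^{-1/2}$, and since $\Delta\leq\delta$ with probability of order $\delta^d$, averaging them again gives an exponent of order $1/k$ in fixed dimension. Random parameters have been studied in computer science through smoothed analysis \citep{spielman2004}, where \citet{anderson2014}, \citet{bhaskara2014} and \citet{ge2015} obtain efficient algorithms when the dimension is large relative to $k$. To our knowledge, the order of the Bayes risk has not been determined before. We determine it here for every $k$ and every dimension, up to a power of a logarithm in one critical case.

\subsection{Problem Setting}

{\bf Finite Mixture Models.} Let $\calF=\{f(x|\theta):\theta\in\Theta\}$ be a family of densities with respect to a $\sigma$-finite measure $\nu$, where $\Theta$ is a compact convex subset of a Euclidean space with nonempty interior. Fix $k\geq2$, and let $\calO_k(\Theta)$ be the set of probability measures on $\Theta$ with at most $k$ atoms. We observe an i.i.d.\ sample $X_1,\dots,X_n$, $n\geq2$, from
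$$p_G(x)=\sum_{j=1}^kp_jf(x|\theta_j),\qquad G=\sum_{j=1}^kp_j\delta_{\theta_j}\in\calO_k(\Theta).$$
The maximum likelihood estimator (MLE) $\overline G_n$ maximizes $\sum_i\log p_H(X_i)$ over $H\in\calO_k(\Theta)$.

{\bf Wasserstein Distance.} Our loss is $W_1(G,G')=\sup_\phi\int\phi\,d(G-G')$, where $\phi$ ranges over functions on $\Theta$ which are 1-Lipschitz for the Euclidean norm.

{\bf Average Risk.} Let $\Pi$ be a prior on the vector of weights and atoms, which ranges over the product of the probability simplex with $\Theta^k$. We assume throughout:
\begin{itemize}
\item[{\bf (P)}] $\Pi$ has a Lebesgue density which is bounded, and is bounded away from zero on compact subsets of the interior of this product.
\end{itemize}
For example, the weights may be Dirichlet with parameters at least one, and the atoms i.i.d.\ from a positive continuous density. Atoms may be arbitrarily close and weights arbitrarily small. The average risk of an estimator $G_n$ and the Bayes risk are
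$$\calR_n(G_n)=\int\bbE_GW_1(G_n,G)\,d\Pi(G),\qquad\calR_n^*=\inf_{G_n}\calR_n(G_n).$$

\subsection{Contributions}

Our results are as follows. In every row, the minimax rate is no faster than $n^{-1/(4k-2)}$.
\begin{center}
\begin{tabular}{lll}
\hline
Family & Dimension & Order of $\calR_n^*$, for every $k\geq2$\\
\hline
Location-scale Gaussian & $d=1$ & $n^{-1/3}$\\
 & $d\geq2$ & $n^{-1/2}$\\
Strongly identifiable & $d=1$ & $n^{-k/(4k-2)}$\\
 & $d=2$ & between $n^{-1/2}\log n$ and $n^{-1/2}(\log n)^{k-1}$\\
 & $d\geq3$ & $n^{-1/2}$\\
\hline
\end{tabular}
\end{center}

\begin{example}[Five Univariate Gaussian Components]
If the variances are equal and known, the minimax rate is $n^{-1/18}$ and the average-case rate is $n^{-5/18}$. If they are unknown and unequal, the minimax rate can only get worse, yet the average-case rate improves to $n^{-1/3}$. It remains $n^{-1/3}$ with fifty components.
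\end{example}

The Gaussian results are the main ones. They rest on an inequality, stated in Section~\ref{sec:uniform}, which compares two arbitrary location-scale Gaussian mixtures at every scale. It has the heterogeneous form that \citet{manole2022} anticipated when they raised the problem of uniform rates for this model.

\medskip\noindent{\bf Notation.} We write $[k]=\{1,\dots,k\}$ and $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2d\nu$. The letters $c,C$ denote positive constants which may change between occurrences. Unless stated otherwise, they and the constants in $\lesssim$ and $\asymp$ depend only on $k,\Theta,\calF$ and $\Pi$.

\section{Preliminaries}

\subsection{Strong Identifiability}

\begin{definition}[\citealp{chen1995,heinrich2018}]
The family $\calF$ is $r$-strongly identifiable if $f(x|\cdot)\in\mathcal C^r(\Theta)$ for all $x$ and, for any finite set of distinct points $\theta_i\in\Theta$, the functions $\partial_\theta^\alpha f(\cdot|\theta_i)$, $|\alpha|\leq r$, are linearly independent modulo $\nu$-null sets.
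\end{definition}

We work in two settings, each with its own moment discrepancy $D$.
\begin{itemize}
\item[{\bf (S)}] $\Theta\subseteq\bbR^d$, and $\calF$ is $2k$-strongly identifiable with $\sup_{\theta}\int\|f(x|\cdot)\|^2_{\mathcal C^{2k}(\Theta)}/f(x|\theta)\,d\nu(x)<\infty$. We set
$$D(G,G')=\max_{|\alpha|\leq2k-1}\Big|\int\theta^\alpha\,d(G-G')\Big|.$$
\item[{\bf (G)}] $f(\cdot|\theta)$ is the $N(\mu,\Sigma)$ density on $\bbR^d$, with $\theta=(\mu,\Sigma)$. The set $\Theta$ is the product of a cube and the set of symmetric matrices with spectrum in a fixed nondegenerate compact subinterval of $(0,\infty)$. We set
$$D(G,G')=\max_{|\alpha|\leq4k-2}\Big|\int x^\alpha(p_G-p_{G'})(x)\,dx\Big|.$$
\end{itemize}
Setting (S) covers Gaussian location mixtures, and Poisson mixtures with $\Theta\subset(0,\infty)$. The family in (G) is not 2-strongly identifiable, because it solves the heat equation.

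\subsection{Convergence Rates for Moments}

The following comparison is of a familiar kind \citep{wu2020,doss2023,wei2023}. We include a short proof.

\begin{proposition}\label{prop:moments}
Under (S) or (G), there are functions $\psi_1,\dots,\psi_L$, whose fourth moments under $f(\cdot|\theta)$ are bounded uniformly in $\theta$, such that for all $G,G'\in\calO_k(\Theta)$,
$$D(G,G')\lesssim\max_{l}\Big|\int\psi_l(p_G-p_{G'})\,d\nu\Big|\lesssim h(p_G,p_{G'}).$$
Under (S), we also have $h(p_G,p_{G'})\lesssim D(G,G')$.
\end{proposition}

Let $\widetilde G_n$ minimize
$$M_n(H)=\max_l\Big|\frac1n\sum_{i=1}^n\psi_l(X_i)-\int\psi_l\,p_H\,d\nu\Big|$$
over $H\in\calO_k(\Theta)$. Under (G) the $\psi_l$ are monomials, so this is a method of moments. Since $M_n(\widetilde G_n)\leq M_n(G)$, Proposition~\ref{prop:moments} gives
\begin{equation}\label{eq:moment_rate}
\sup_{G\in\calO_k(\Theta)}\bbE_GD^2(\widetilde G_n,G)\lesssim1/n.
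\end{equation}
For the MLE we use the standard density estimation bound
\begin{itemize}
\item[{\bf (H)}] $\sup_{G\in\calO_k(\Theta)}\bbE_Gh^2(p_{\overline G_n},p_G)\lesssim(\log n)/n$.
\end{itemize}
It follows from Theorem 7.4 of \citet{vandegeer2000} under the bracketing condition B($k$) of \citet{manole2022}, which holds in particular under (G).

\section{Average-Case Convergence Rates}

\subsection{Strongly Identifiable Case}

\begin{theorem}\label{thm:strong}
Assume (S) and (P).
\begin{enumerate}
\item[(i)] If $d=1$, then $\calR_n^*\asymp\calR_n(\widetilde G_n)\asymp n^{-k/(4k-2)}$.
\item[(ii)] If $d=2$, then $n^{-1/2}\log n\lesssim\calR_n^*\leq\calR_n(\widetilde G_n)\lesssim n^{-1/2}(\log n)^{k-1}$.
\item[(iii)] If $d\geq3$, then $\calR_n^*\asymp\calR_n(\widetilde G_n)\asymp n^{-1/2}$.
\end{enumerate}
\end{theorem}

The proof appears in Appendix~\ref{app:strong}. The exponents can be anticipated as follows. A cluster of $m$ atoms of diameter $\delta$ has prior probability of order $\delta^{d(m-1)}$. In the worst case it cannot be resolved when $\delta^{2m-1}\lesssim n^{-1/2}$, and then it costs $\delta$. For $d=1$ the product of probability and cost is largest when $m=k$, so the average-case rate is the $k$-th power of the minimax rate, and is always faster than $n^{-1/4}$. For $d=2$ the product is $n^{-1/2}$, and for $d\geq3$ it is negligible. The proof must also account for nested clusters and small weights. In addition, merging two atoms releases a fitted component, which may then damage the estimate elsewhere.

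\subsection{Weakly Identifiable Case: Location-Scale Gaussian Mixtures}

\begin{theorem}\label{thm:gauss}
Assume (G) and (P). For every $k\geq2$,
$$\calR_n^*\asymp\calR_n(\widetilde G_n)\asymp\begin{cases}n^{-1/3},&d=1,\\n^{-1/2},&d\geq2.\end{cases}$$
Moreover, if $d=1$ and we write $\widetilde G_n=\sum_{j=1}^k\widetilde p_j\delta_{\widetilde\theta_j}$, then
$$\int\bbE_G\Big[\min_\sigma\max_{j\in[k]}\|\widetilde\theta_{\sigma(j)}-\theta_j\|\Big]d\Pi(G)\lesssim n^{-1/3},$$
where $\sigma$ ranges over the permutations of $[k]$.
\end{theorem}

The proof appears in Appendix~\ref{app:gauss}. The last bound is unweighted, so the mean and variance of every component, however light, are estimated at the rate $n^{-1/3}$ on average.

The exponent $1/3$ is caused by a single pair of components. Two components whose means differ by $\delta$ and whose variances differ by $\delta^2$ occur with probability of order $\delta^3$. As \citet{pearson1894} observed, two different such pairs can share five moments. We show that this happens on an open set of shapes, so that the error is of order $\delta$ when $\delta^6\asymp n^{-1/2}$. This contributes $\delta^4\asymp n^{-1/3}$. The upper bound says that no larger cluster does more harm.

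\begin{corollary}\label{cor:other}
Assume (P), and either (S) or (G). Let $r(n)$ be the upper bound in Theorem~\ref{thm:strong} or~\ref{thm:gauss}.
\begin{enumerate}
\item[(i)] Under (H), the MLE satisfies $\calR_n(\overline G_n)\lesssim r(n/\log n)$.
\item[(ii)] Suppose only a bound $\bar k\geq k$ on the order is known, and that (S) or (G) holds with $\bar k$ in place of $k$. There is an estimator not depending on $k$ whose average risk is at most $C(\bar k)\,r(n/\log n)$.
\item[(iii)] A draw from the posterior under $\Pi$ has average risk between $\calR_n^*$ and $2\calR_n^*$.
\end{enumerate}
\end{corollary}

The upper bounds for $\widetilde G_n$ and $\overline G_n$ use nothing about $\Pi$ except the supremum of its density, in which they are linear. They therefore hold in the sense of smoothed analysis: an adversary may choose the mixture, provided its parameters are then perturbed by noise of bounded density.

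\section{A Uniform Inequality for Gaussian Mixtures}\label{sec:uniform}

For points $z=(\mu,v)$ and $z'=(\mu',v')$ of $\bbR^2$, define the parabolic metric $\rho(z,z')=|\mu-\mu'|+|v-v'|^{1/2}$. Given a finitely supported signed measure $\xi$ on $\bbR^2$ and a center $x=(\mu_0,v_0)$, define $m_j(\xi;x)$ by
$$\sum_{j\geq0}m_j(\xi;x)\frac{t^j}{j!}=\int e^{(\mu-\mu_0)t+(v-v_0)t^2/2}\,d\xi(\mu,v).$$
Thus $m_0$ is the total mass, and $m_j(G'-G;0)$ is the difference of the $j$-th moments of the univariate Gaussian mixtures $p_{G'}$ and $p_G$.

\begin{theorem}\label{thm:multi}
Let $K\geq1$, let $z_1,\dots,z_N\in[-K,K]^2$ be not necessarily distinct, and let $\xi=\sum_ic_i\delta_{z_i}$ with $c_i\in\bbR$. Suppose $1\in J\subseteq[N]$ and $0<s\leq K$ satisfy
$$\rho(z_1,z_i)\leq Ks\quad\text{and}\quad\rho(z_i,z_{i'})\geq s/K\qquad\text{for all }i\in J,\ i'\notin J.$$
Put $\xi_J=\sum_{i\in J}c_i\delta_{z_i}$. For every $j\geq0$ there is $C=C(N,K,j)$ such that
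$$\frac{|m_j(\xi_J;z_1)|}{s^j}\prod_{i=2}^N\big(s+\rho(z_1,z_i)\big)^2\leq C\max_{0\leq i\leq2N-2}|m_i(\xi;0)|.$$
\end{theorem}

We apply this with $\xi=G'-G$ and $N=2k$, so that the maximum on the right is $D(G,G')$. Each true or fitted atom costs the square of its own distance to the cluster $J$. Hence distant atoms cost only a constant, even if they collide among themselves, and this is what keeps $k$ out of the exponents in Theorem~\ref{thm:gauss}.

For instance, suppose $J$ lies in a group of $N_0$ true and fitted atoms at a fixed distance from the others. Then $|\xi_J(\bbR^2)|\,s^{2(N_0-1)}\lesssim D(G,G')$, with no condition on the weights. This is the Gaussian counterpart of the exponent $N_0-1$ in the uniform loss of \citet{manole2022}.

The proof, in Appendix~\ref{app:multi}, combines the zero-counting theorem of \citet{kalai2010} with an induction over scales inspired by the coarse-graining tree of \citet{heinrich2018}.

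\section{Discussion}

The slow minimax rates for finite mixtures come from configurations which are too rare to produce such rates on average. In every model considered here, the exponent of the Bayes risk is greater than $1/4$, whatever the number of components. For multivariate Gaussian mixtures with unknown covariances, the Bayes risk has the parametric order.

Several questions remain. Our constants depend on $k$ and $d$, and the compactness arguments give no values for them, so we say nothing about regimes where these grow with $n$. The power of the logarithm in Theorem~\ref{thm:strong}(ii) is determined only for $k=2$. Condition (P) excludes Dirichlet weights with parameter below one, for which vanishing weights may change the exponents. Finally, our estimators are global optimizers, and we have not addressed their computation.

\appendix

\section{Proofs}

We begin with three reductions which are used in both settings.

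\medskip\noindent{\bf Upper Bounds.} Define
$$\omega(G,\eps)=\sup\{W_1(G,G'):G'\in\calO_k(\Theta),\ D(G,G')\leq\eps\},\qquad\bar\omega(\eps)=\int\omega(G,\eps)\,d\Pi(G).$$
Suppose $G_n$ takes values in $\calO_k(\Theta)$ and $\sup_G\bbE_GD^2(G_n,G)\leq\eps_n^2$. Chebyshev's inequality on the events $\{2^i\eps_n<D\leq2^{i+1}\eps_n\}$ gives
\begin{equation}\label{eq:transfer}
\calR_n(G_n)\leq\bar\omega(\eps_n)+\sum_{i\geq0}4^{-i}\,\bar\omega(2^{i+1}\eps_n).
\end{equation}
In view of \eqref{eq:moment_rate}, it suffices to bound $\bar\omega$. By (P), we may take $\Pi$ uniform when doing so. The weights and atoms are then independent, the atoms are almost surely distinct, and each $p_l$ has a bounded density. We write $\bbE_p$ for the expectation over the weights.

\medskip\noindent{\bf Lower Bounds.} Let $\Lambda$ be a finite measure on pairs $(G,G')$ of parameter vectors, whose two marginals are at most $C\Pi$, and under which $h^2(p_G,p_{G'})\leq1/(8n)$. The laws of the two samples are then within $1/2$ in total variation. Hence every estimator satisfies
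$$\bbE_GW_1(G_n,G)+\bbE_{G'}W_1(G_n,G')\geq W_1(G,G')/2.$$
Integrating yields the averaged form of Le Cam's bound,
\begin{equation}\label{eq:lecam}
\calR_n^*\gtrsim\int W_1(G,G')\,d\Lambda.
\end{equation}
As a first application, draw the parameters uniformly from a small interior ball, and obtain $G'$ by translating all atoms (all means, under (G)) by a fixed vector of length $cn^{-1/2}$. Then $W_1(G,G')=cn^{-1/2}$ and $h\leq Ccn^{-1/2}$. The latter follows from Proposition~\ref{prop:moments} under (S), and from the convexity of $h^2$ under (G). Thus $\calR_n^*\gtrsim n^{-1/2}$ in all cases.

\medskip\noindent{\bf Projection.} We reduce to one dimension by slicing, as in \citet{doss2023}. If $e$ is uniform on the unit sphere, the probabilities of $|e^\top y|\leq c\|y\|$ and of $|e^\top Me|\leq c\|M\|$ tend to zero as $c\to0$. By compactness, this is uniform over nonzero vectors $y$ and nonzero symmetric matrices $M$.

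Given $G,G'\in\calO_k(\Theta)$, a union bound therefore provides $e$ for which the map $\theta\mapsto e^\top\theta$, or $(\mu,\Sigma)\mapsto(e^\top\mu,e^\top\Sigma e)$, preserves the distances between their atoms up to constant factors. Under (G) this holds for means and covariances separately. The map changes $W_1(G,G')$ by at most a constant factor, and increases $D(G,G')$ by at most a constant factor.

\subsection{Proof of Proposition~\ref{prop:moments}}

The second inequality follows from the Cauchy--Schwarz inequality and the moment bound on the $\psi_l$. Under (G), the first holds with the monomials of degree at most $4k-2$.

Assume (S). For $\phi\in\mathcal C^{2k}(\Theta)$ and $y\in\Theta$, write
$$\phi(\theta)=\phi(y)+\sum_a(\theta-y)_a\phi_a(\theta),\qquad\phi_a(\theta)=\int_0^1\partial_a\phi(y+t(\theta-y))\,dt.$$
Iterate this identity, letting $y$ run through a list of $2k$ points containing the atoms of $G$ and $G'$. We obtain a polynomial of degree at most $2k-1$, with coefficients $O(\|\phi\|_{\mathcal C^{2k}})$, which agrees with $\phi$ at these points. Hence
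\begin{equation}\label{eq:interp}
\Big|\int\phi\,d(G'-G)\Big|\lesssim\|\phi\|_{\mathcal C^{2k}}D(G,G').
\end{equation}
Taking $\phi=f(x|\cdot)$, and using (S) and the convexity of $1/p$, we get $h^2\leq\int(p_G-p_{G'})^2/p_G\lesssim D^2$.

By \eqref{eq:interp}, the functionals $(G'-G)/D(G,G')$, $G\neq G'$, are bounded in the dual of $\mathcal C^{2k}(\Theta)$. Their weak-$*$ closure $\mathcal K$ is compact and metrizable. Each $T\in\mathcal K$ satisfies $\max_{|\alpha|\leq2k-1}|T\theta^\alpha|=1$. Passing to a subsequence along which the atoms converge shows that $T$ has finite support. It is therefore a nonzero combination of derivatives of order at most $2k$ at finitely many points.

By strong identifiability, $g(x)=Tf(x|\cdot)$ is not almost everywhere zero. Put $\psi=\operatorname{sign}g$ and $\Psi=\int\psi(x)f(x|\cdot)\,d\nu(x)$. Then $\Psi\in\mathcal C^{2k}(\Theta)$ by (S), and $T\Psi=\int|g|\,d\nu>0$. The open sets $\{T':T'\Psi>T\Psi/2\}$ cover $\mathcal K$, and a finite subcover provides $\psi_1,\dots,\psi_L$.\qed

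\subsection{Proof of Theorem~\ref{thm:strong}}\label{app:strong}

Write $d_{ij}=\|\theta_i-\theta_j\|$, $\pi_j(s)=\prod_{i\neq j}(s+d_{ij})$ and $\pi_j=\pi_j(0)$. The upper bounds follow from the next result.

\begin{lemma}\label{lem:dichotomy}
Assume (S). Let $G$ have $k$ distinct atoms, let $G'\in\calO_k(\Theta)$ satisfy $D(G,G')\leq\eps$, and set $w=W_1(G,G')$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $w\,\pi_j(w)^2\leq C\eps$ for some $j$;
\item[(b)] $w^2\pi_j(w)^2\leq C\eps d_{jl}$ and $p_l\pi_l^2d_{jl}\leq C\eps$ for some $j\neq l$.
\end{enumerate}
\end{lemma}

\noindent{\bf Upper Bounds.} Let $w_j$ be the largest $w$ allowed by (a). Let $w_{jl}$ be the largest $w$ allowed by the first condition in (b) if the second condition holds, and zero otherwise. Then $\omega(G,\eps)\leq\sum_jw_j+\sum_{j\neq l}w_{jl}$. For every $\gamma\in(0,1]$, the second condition in (b) has probability at most $C(\eps/(\pi_l^2d_{jl}))^\gamma$ given the atoms.

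Let $d\geq2$. We have $w_j\lesssim\eps\pi_j^{-2}$, and the choice $\gamma=1/2$ gives $\bbE_pw_{jl}\lesssim\eps/(\pi_j\pi_l)$. Thus
$$\bbE_p\,\omega(G,\eps)\lesssim\eps\sum_j\pi_j^{-2}.$$
For $d\geq3$ the right side is integrable, so $\bar\omega(\eps)\lesssim\eps$. For $d=2$ and $\eps\leq1/2$, discard the event $\min_{i\neq j}d_{ij}\leq\eps$, whose probability is $O(\eps^2)$. Integrating over its complement gives $\bar\omega(\eps)\lesssim\eps\log^{k-1}(1/\eps)$.

Let $d=1$. Conditions (a) and (b) are unchanged when all lengths are divided by $\delta=\eps^{1/(2k-1)}$ and $\eps$ is replaced by $1$. Hence $\bar\omega(\eps)\lesssim\delta^k$, provided that for $\eps=1$ the functions $w_j$ and $\bbE_pw_{jl}$ are Lebesgue integrable in $(\theta_i-\theta_j)_{i\neq j}\in\bbR^{k-1}$. We now check this.

First, $w_j\leq C$, since $\pi_j(w)\geq w^{k-1}$. For $\alpha>1$, Markov's inequality bounds the Lebesgue measure of $\{w_j\geq w\}$ by
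$$Cw^{-\alpha/2}\Big(\int_\bbR(w+|x|)^{-\alpha}dx\Big)^{k-1}\lesssim w^{-\alpha/2-(\alpha-1)(k-1)}.$$
This is integrable on $(0,C]$ when $\alpha$ is close to $1$.

Next, put $u=d_{jl}$ and fix $\beta\in(0,1)$. Since $w+d_{ij}\geq w^\beta d_{ij}^{1-\beta}$, condition (b) gives $w_{jl}\lesssim u^{b/2}\pi_j^{-a}$, where $b=1/(1+\beta(k-1))$ and $a=(1-\beta)b<1$. Therefore
$$\bbE_pw_{jl}\lesssim u^{b/2-a-3\gamma}\prod_{i\neq j,l}d_{ij}^{-a}d_{il}^{-2\gamma}.$$
If $2\gamma<1<a+2\gamma$, each factor of the product integrates over $\theta_i\in\bbR$ to $Cu^{1-a-2\gamma}$. What remains is a power of $u$, whose exponent tends to $-\frac12-(2k-1)\gamma$ as $\beta\to0$. Take $\gamma=1/4$ for $u\geq1$, $\gamma=1/(8k)$ for $u<1$, and $\beta$ small. The exponent is then below $-1$ on the first range and above $-1$ on the second, so the integral is finite.

We conclude that $\bar\omega(\eps)\lesssim\eps^{k/(2k-1)}$ when $d=1$. All three upper bounds now follow from \eqref{eq:moment_rate} and \eqref{eq:transfer}.

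\medskip\noindent{\bf Lower Bounds.} It remains to treat $d=1$, where we take $m=k$, and $d=2$, where we take $m=2$. Centered probability measures on $\bbR$ with $m$ distinct atoms are locally parametrized by their moments $\kappa=(\kappa_2,\dots,\kappa_{2m-1})$, because the Jacobian is a confluent Vandermonde determinant times the product of the weights. Let $H$ have coordinates $\kappa$ in a small ball. Obtain $H'$ by adding $\tau\in(0,\tau_0]$ to $\kappa_{2m-1}$, where $\tau_0$ is a small constant.

Place the first $m$ atoms of $G$ and of $G'$ according to the images of $H$ and $H'$ under $y\mapsto\theta+\delta ye$. Here $\theta$ ranges over a small interior ball, and $e$ over the unit circle if $d=2$, while $e=1$ if $d=1$. If $m<k$, the total weight of this cluster and the remaining parameters are common to $G$ and $G'$, and range over a small interior ball.

The moments of $H$ and $H'$ agree up to order $2m-2$, and each higher moment differs by $O(\tau)$. Also $\tau\lesssim W_1(H,H')$. Hence
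$$h(p_G,p_{G'})\lesssim D(G,G')\lesssim\tau\delta^{2m-1},\qquad W_1(G,G')\gtrsim\tau\delta.$$
Let $\Lambda_\delta$ be the image of $\delta^{d(m-1)}$ times the uniform law on all these coordinates. By a change of variables and (P), its marginals are at most $C\Pi$.

For $d=1$, take $\tau=\tau_0$ and $\delta=cn^{-1/(4k-2)}$. Then \eqref{eq:lecam} gives $\calR_n^*\gtrsim\delta^k$.

For $d=2$, take $\tau=cn^{-1/2}\delta^{-3}$, and sum $\Lambda_\delta$ over $\delta=2^{-i}\delta_0\geq n^{-1/6}\delta_0$, $i\geq0$, with $\delta_0$ a small constant. The marginals of $\Lambda_\delta$ are supported where $d_{12}\asymp\delta$, so those of the sum are still at most $C\Pi$. Each scale contributes $\delta^2\cdot\tau\delta\asymp n^{-1/2}$ to \eqref{eq:lecam}, and the number of scales is of order $\log n$.\qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:dichotomy}.} By projection we may assume $d=1$. We interpolate a step function, as in the Chebyshev--Markov--Stieltjes inequalities; see \citet{wu2020} for related uses of interpolation in mixtures.

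\textbf{Step 1: Interpolation.} Let $\chi$ be the indicator of $(-\infty,t)$. For nodes $x_0,\dots,x_m\neq t$, with repetitions allowed, we claim that its divided differences satisfy
\begin{equation}\label{eq:divided}
|\chi[x_0,\dots,x_m]|\leq\prod_{i=1}^m|t-x_i|^{-1}.
\end{equation}
This is clear for $m=0$. For $m\geq1$, replacing $\chi$ by $1-\chi$ and reflecting, we may assume $x_0<t$. If all nodes are below $t$, the left side is zero. If only $x_0$ is, the left side equals $\prod_{i\geq1}|x_0-x_i|^{-1}$, and the claim holds. Otherwise choose $x_a<t<x_b$ with $a\neq0$. The divided difference is the difference of those omitting $x_a$ and $x_b$, divided by $x_b-x_a=|t-x_a|+|t-x_b|$. So \eqref{eq:divided} follows by induction.

Consequently, when $t$ and the nodes lie in a fixed bounded set, the Newton interpolant of $\chi$ has coefficients $O(\prod_{i\geq1}|t-x_i|^{-1})$. Its error at $x\neq t$ is at most $\prod_{i\geq0}|x-x_i|/|t-x_i|$.

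\textbf{Step 2: Three Inequalities.} The difference of the distribution functions of $G$ and $G'$ is constant between consecutive atoms of $G+G'$, and $w$ is the integral of its modulus. Let $t$ be the midpoint of the interval which contributes most, and set $\Delta=|\int\chi\,d(G'-G)|$. Let $\theta_j$ be the atom of $G$ nearest to $t$, and $s=|t-\theta_j|$. Then $w\lesssim s\Delta\leq s$.

Let $P(x)=\prod_i(x-\theta_i)$ and $P_l(x)=P(x)/(x-\theta_l)$. Let $Q$ be a monic polynomial of degree $k$ whose set of roots is the support of $G'$. Since $s+d_{ij}\leq3|t-\theta_i|$, we have $|P(t)|\gtrsim s\,\pi_j(s)$. We claim that for every $l$,
\begin{equation}\label{eq:three}
\Delta|P(t)Q(t)|\lesssim\eps s,\qquad\Delta P_l(t)^2\lesssim\eps+p_l\pi_l^2,\qquad\frac{|Q(\theta_l)|}{\pi_l}\lesssim\frac{\eps}{p_l\pi_l^2}.
\end{equation}
For the first bound, interpolate $\chi$ at the roots of $PQ$, with $x_0=\theta_j$. For the second, interpolate at the roots of $P_l^2$, and note that $\int P_l^2\,d(G+G')\leq2p_l\pi_l^2+C\eps$. For the third, integrate $QP_l$ against $G-G'$. All polynomials integrated here have degree at most $2k-1$.

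\textbf{Step 3: Two Cases.} If $|Q(t)|\geq|P(t)|/2$, the first bound in \eqref{eq:three} gives $w\,\pi_j(s)^2\lesssim\eps$. This implies (a), since $w\lesssim s$.

Otherwise, consider the partial fraction expansion
\begin{equation}\label{eq:lagrange}
\frac{Q(t)}{P(t)}=1+\sum_l\frac{q_l}{t-\theta_l},\qquad q_l=\frac{Q(\theta_l)}{P'(\theta_l)}.
\end{equation}
Some $l$ satisfies $u:=|t-\theta_l|\leq2k|q_l|$, so $p_l\pi_l^2u\lesssim\eps$ by the third bound. The second bound now gives $\Delta P(t)^2\lesssim\eps u$, and hence $ws\,\pi_j(s)^2\lesssim\eps u$. If $u\leq2s$ we obtain (a). If $u>2s$, then $l\neq j$ and $d_{jl}\asymp u$, and we obtain (b).\qed

\subsection{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

We use the following theorem of \citet{kalai2010}: a nontrivial linear combination of $N$ univariate Gaussian densities with distinct variances has at most $2N-2$ zeros. Sign changes persist under small perturbations, so every linear combination of $N$ Gaussian densities has at most $2N-2$ sign changes.

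Write $\|\xi\|_{x,s,N}=\max_{i\leq2N-2}s^{-i}|m_i(\xi;x)|$. A change of center multiplies the generating function of the $m_i$ by the exponential of a quadratic. Hence, if $\rho(x,x')\leq Ks$, then for every $j$,
\begin{equation}\label{eq:center}
\max_{i\leq j}s^{-i}|m_i(\xi;x')|\leq C(K,j)\max_{i\leq j}s^{-i}|m_i(\xi;x)|.
\end{equation}
The theorem will follow by iterating a single-scale statement.

\begin{lemma}\label{lem:single}
Let $\xi=\xi'+\xi''$ have at most $N$ atoms, all within $\rho$-distance $Ks$ of $x$. Suppose that $\xi''=0$, or that the supports of $\xi'$ and $\xi''$ are at $\rho$-distance at least $s/K$. Then for every $j\geq0$,
$$s^{-j}|m_j(\xi';x)|\leq C(N,K,j)\,\|\xi\|_{x,s,N}.$$
\end{lemma}

Call $u$ a \emph{clear} radius if no $z_i$ satisfies $u<\rho(z_1,z_i)\leq2u$. By the pigeonhole principle, every interval $[b,2^Nb]$ contains a clear radius. Choose a clear $u_0\in[Ks,2^NKs]$. Given $u_l$, let $b$ be the smallest of the distances $\rho(z_1,z_i)$ exceeding $u_l$, and choose a clear $u_{l+1}\in[b,2^Nb]$. The process stops at some $u_L\leq C$, with $L<N$, whose closed ball about $z_1$ contains every $z_i$.

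Let $N_l$ be the number of indices $i$ with $\rho(z_1,z_i)\leq u_l$. Let $\xi_l$ be the corresponding part of $\xi$, and $\Phi_l=\|\xi_l\|_{z_1,u_l,N_l}$. Lemma~\ref{lem:single} at scale $u_0\asymp s$ gives $s^{-j}|m_j(\xi_J;z_1)|\lesssim\Phi_0$.

Since $u_l$ is clear, the supports of $\xi_l$ and $\xi_{l+1}-\xi_l$ are at distance at least $2^{-N-1}u_{l+1}$. The lemma at scale $u_{l+1}$ thus gives $|m_i(\xi_l;z_1)|\lesssim u_{l+1}^i\Phi_{l+1}$ for $i\leq2N_l-2$, so that
$$\Phi_l\lesssim(u_{l+1}/u_l)^{2N_l-2}\,\Phi_{l+1}.$$
Finally, $\Phi_L\lesssim u_L^{-(2N-2)}\|\xi\|_{0,1,N}$ by \eqref{eq:center}. Multiplying these bounds gives
$$s^{-j}|m_j(\xi_J;z_1)|\;u_0^{2(N_0-1)}\prod_{l=1}^Lu_l^{2(N_l-N_{l-1})}\lesssim\|\xi\|_{0,1,N}.$$
A point which first enters the ball at stage $l$ satisfies $s+\rho(z_1,z_i)\leq2u_l$. The theorem follows.\qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:single}.} We argue by induction on $N$. The claim is immediate if $\xi$ has at most one atom or $\xi'=0$.

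\textbf{Step 1: Both Parts Are Nonzero.} By translation and the scaling $(\mu,v)\mapsto(\mu/s,v/s^2)$, assume $x=0$ and $s=1$. If the claim fails, there is a sequence with
\begin{equation}\label{eq:contra}
|m_j(\xi_n';0)|>n\|\xi_n\|_{0,1,N}.
\end{equation}
Along a subsequence all atoms converge. Group them by their distinct limits $x_l=(\mu_l,v_l)$, obtaining measures $\xi_{n,l}$ with $N_l$ atoms. By the separation hypothesis, each group lies entirely in $\xi_n'$ or in $\xi_n''$, so $N_l<N$.

Choose $s_n\in(0,1]$ tending to zero such that, for large $n$, each group lies within $s_n$ of its limit. The induction hypothesis at scale $s_n$ gives
\begin{equation}\label{eq:high}
|m_i(\xi_{n,l};x_l)|\leq C_i\,s_n^{\,i-(2N_l-2)}\|\xi_{n,l}\|_{x_l,1,N_l},\qquad i>2N_l-2.
\end{equation}
By \eqref{eq:contra} and \eqref{eq:high}, the norms on the right are not all zero. Rescale $\xi_n$ so that the largest equals one. Along a further subsequence, the series $\sum_im_i(\xi_{n,l};x_l)t^i/i!$ converge coefficientwise to polynomials $P_l(t)$, not all zero. In particular the left side of \eqref{eq:contra} is bounded, and therefore $\|\xi_n\|_{0,1,N}\to0$.

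Let $\varphi_{\mu,v}$ be the $N(\mu,v)$ density, and set
$$V=K^2+1,\qquad f_n=\int\varphi_{\mu,V+v}\,d\xi_n(\mu,v),\qquad f=\sum_lP_l(-\partial)\varphi_{\mu_l,V+v_l}.$$
Every moment of $f_n$ converges to the corresponding moment of $f$, and the moments of $f$ of order at most $2N-2$ vanish. The Laplace transform of $f$ is $\sum_lP_l(t)e^{\mu_lt+(V+v_l)t^2/2}$. Its nonzero terms have distinct growth rates as $t\to\infty$, so $f\neq0$.

Since $f_n$ has at most $2N-2$ sign changes, there is a polynomial $Q_n$ of degree at most $2N-2$, with coefficient vector of norm one, such that $Q_nf_n\geq0$. We may assume $Q_n\to Q\neq0$. For every polynomial $R$, the Cauchy--Schwarz inequality gives
$$\Big(\int RQ_nf_n\Big)^2\leq\int Q_nf_n\int R^2Q_nf_n\longrightarrow\int Qf\int R^2Qf=0.$$
Thus all moments of $Qf$ vanish. As $Qf$ has Gaussian tails, it is identically zero. This contradicts $f\neq0$.

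\textbf{Step 2: The Case $\xi''=0$.} Let $x'$ be an atom of $\xi$, and let $s'\in(0,2Ks]$ be the $\rho$-diameter of its support. The support splits into two nonempty sets at distance at least $s'/N$. Applying Step 1 to each of them gives $|m_i(\xi;x')|\lesssim(s')^i\|\xi\|_{x',s',N}$ for every $i$. For $i>2N-2$, it follows that
$$s^{-i}|m_i(\xi;x')|\lesssim(s'/s)^{i-(2N-2)}\|\xi\|_{x',s,N}\lesssim\|\xi\|_{x',s,N}.$$
The resulting bound is trivial for $i\leq2N-2$. Two applications of \eqref{eq:center} replace $x'$ by $x$.\qed

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

Extend $\rho$ to $\Theta$ by $\rho(\theta,\theta')=\|\mu-\mu'\|+\|\Sigma-\Sigma'\|^{1/2}$. Note that $\|\theta-\theta'\|\lesssim\rho(\theta,\theta')$. In this subsection, write
$$\rho_{il}=\rho(\theta_i,\theta_l),\qquad g_l=\min_{i\neq l}\rho_{il},\qquad\pi_l=\prod_{i\neq l}\rho_{il},\qquad b_l=\frac{\eps}{g_l^2\pi_l^4}.$$
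Theorem~\ref{thm:multi} involves the unknown fitted atoms. The key lemma below removes them.

\begin{lemma}\label{lem:gauss}
Assume (G). Let $G$ have $k$ distinct atoms, and let $G'=\sum_{i=1}^kp_i'\delta_{\theta_i'}\in\calO_k(\Theta)$ satisfy $D(G,G')\leq\eps$. Then
$$W_1(G,G')\lesssim\max_lg_l\Big\{\min(b_l,1)+(b_l/p_l)^{1/2}\,\mathbf 1(b_l\geq cp_l)\Big\}.$$
Furthermore, after relabeling the atoms of $G'$,
$$\max_l\|\theta_l'-\theta_l\|\lesssim\max_lg_l\min\big\{b_l/p_l,\,(b_l/p_l)^{1/2}\big\}.$$
\end{lemma}

\noindent{\bf Upper Bounds.} Integrating the first bound over the weights gives
$$\bbE_p\,\omega(G,\eps)\lesssim\sum_lg_l\min(b_l,b_l^{1/2}).$$
For every $\gamma\in[1/2,1]$ we have $\min(b,b^{1/2})\leq b^\gamma$. If $g_l=\rho_{il}$, then
\begin{equation}\label{eq:gamma}
g_l\,b_l^\gamma=\eps^\gamma\rho_{il}^{1-6\gamma}\prod_{j\neq i,l}\rho_{jl}^{-4\gamma}.
\end{equation}
We sum over the possible values of $i$. Given $\theta_l$, the distances $\rho_{jl}$ are independent, with densities at most $Cy^{q-1}$ on a bounded interval. Here $q=d^2+2d$, since a $\rho$-ball of radius $y$ has volume proportional to $y^{d}\,y^{d(d+1)}$.

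If $d\geq2$, then $q\geq8$, and \eqref{eq:gamma} is integrable with $\gamma=1$. Hence $\bar\omega(\eps)\lesssim\eps$.

If $d=1$, then $q=3$, and the product in \eqref{eq:gamma} has bounded expectation for each fixed $\gamma<3/4$. Take $\gamma=1/2$ when $\rho_{il}\leq\eps^{1/6}$, and $\gamma=7/10$ otherwise. Then
$$\bar\omega(\eps)\lesssim\eps^{1/2}\int_0^{\eps^{1/6}}dy+\eps^{7/10}\int_{\eps^{1/6}}^\infty y^{-6/5}\,dy\lesssim\eps^{2/3}.$$
The bounds on $\calR_n(\widetilde G_n)$ now follow from \eqref{eq:moment_rate} and \eqref{eq:transfer}. Since $\bbE_p\,p_l^{-\gamma}<\infty$ for both choices of $\gamma$, the same calculation applies to the second bound of Lemma~\ref{lem:gauss}. This proves the last claim of the theorem.

\medskip\noindent{\bf Lower Bound.} Only the case $d=1$ remains. We use a variant of the coordinates of \citet{hardt2015} for a pair of components.

Given $\alpha>0$ and $\eta,\kappa_3\in\bbR$, let $Y$ be the centered two-point random variable with variance $\alpha$ and third moment $b=\kappa_3-3\eta$. Its fourth and fifth cumulants are $b^2/\alpha-2\alpha^2$ and $b^3/\alpha^2-8\alpha b$. For small $\delta>0$, consider the two-component density
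$$f_\delta=\bbE\,\varphi_{\mu+\delta Y,\;v+\delta^2(\eta Y/\alpha-\alpha)}.$$
The variables $(\mu,v,\alpha,\eta,\kappa_3)$ are smooth coordinates for pairs of components with distinct, ordered means. On compact sets, the Jacobian of the map to the relative weight, the two means and the two variances is of order $\delta^3$.

Let $K_Y$ be the cumulant generating function of $Y$. That of $f_\delta$ is
$$\mu t+(v-\alpha\delta^2)t^2/2+K_Y\big(\delta t+\eta\delta^2t^2/(2\alpha)\big).$$
Expanding, the first five cumulants of $f_\delta$ are $\mu,v,\delta^3\kappa_3,\delta^4\kappa_4,\delta^5\kappa_5$, where
$$\kappa_4=\frac{\kappa_3^2-6\eta^2}{\alpha}-2\alpha^2,\qquad\kappa_5=\frac{(\kappa_3-3\eta)(\kappa_3^2+4\kappa_3\eta-6\eta^2)}{\alpha^2}-8\alpha\kappa_3+4\alpha\eta.$$
The equations $\kappa_3=1$, $\kappa_4=0$ define the curve $2\alpha^3=1-6\eta^2$, $|\eta|<6^{-1/2}$, on which $\partial\kappa_4/\partial\alpha=-6\alpha\neq0$. At its two ends, $\alpha\to0$ and $\alpha^2\kappa_5\to\pm4/\sqrt6-2<0$. So $\kappa_5$ tends to $-\infty$ at both ends, and it takes some regular value at two distinct points of the curve. The map $(\alpha,\eta,\kappa_3)\mapsto(\kappa_3,\kappa_4,\kappa_5)$ has invertible differential at both points.

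By the inverse function theorem, each $(\kappa_3,\kappa_4,\kappa_5)$ in a small ball $U$ is therefore realized by two smoothly varying densities $f_\delta$ and $f_\delta'$. The third moments of the associated variables $Y$ and $Y'$ stay apart, so their laws are at $W_1$-distance at least $c$.

The characteristic functions of $f_\delta$ and $f_\delta'$ have the same expansion in $\delta$ up to order five. Hence the two densities have the same derivatives in $\delta$ at zero up to that order. For small $\delta$, Taylor's theorem gives
$$|f_\delta-f_\delta'|(x)\lesssim\delta^6e^{-(x-\mu)^2/(2.2v)},\qquad\text{while}\qquad f_\delta(x)\gtrsim e^{-(x-\mu)^2/(1.8v)}.$$
Therefore $h^2(f_\delta,f_\delta')\leq\int(f_\delta-f_\delta')^2/f_\delta\lesssim\delta^{12}$.

Use these pairs as the first two components of $G$ and $G'$. Let $(\mu,v)$ range over a small interior ball. If $k>2$, let the total weight of the pair and the remaining parameters be common to $G$ and $G'$, and range over a small interior ball. Convexity of $h^2$ gives $h(p_G,p_{G'})\lesssim\delta^6$, and projecting onto the means gives $W_1(G,G')\gtrsim\delta$.

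Let $\Lambda$ be the image of $\delta^3$ times the uniform law on $U$ and on these other coordinates. Its marginals are at most $C\Pi$. With $\delta=cn^{-1/12}$, inequality \eqref{eq:lecam} yields $\calR_n^*\gtrsim\delta^4\asymp n^{-1/3}$.\qed

\medskip\noindent{\bf Proof of Lemma~\ref{lem:gauss}.} By projection we may assume $d=1$; this affects only the constants. Apply Theorem~\ref{thm:multi} to $\xi=G'-G$ and the list of all $2k$ points $\theta_i,\theta_i'$. Put
$$R_l=g_l(b_l/p_l)^{1/2}=\Big(\frac{\eps}{p_l\pi_l^4}\Big)^{1/2}.$$

\textbf{Step 1: Matching the Atoms.} Take $J$ to consist of $\theta_l$ alone, with $j=0$ and $s$ small. This gives $p_l\pi_l^2\prod_i\rho(\theta_l,\theta_i')^2\lesssim\eps$, a bound which is trivial if some $\theta_i'$ equals $\theta_l$. Thus
\begin{equation}\label{eq:weier}
\pi_l^{-1}\prod_{i=1}^k\rho(\theta_l,\theta_i')\lesssim R_l.
\end{equation}
There is a real function $E$ on the $2k$ points with $|E(z)-E(z')|\asymp\rho(z,z')$. Indeed, by a union bound, $E(z)=\sum_yU_y\rho(z,y)$ has this property with positive probability, where $y$ runs over the distinct points and the $U_y$ are independent and uniform on $[-1,1]$.

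We now use Gershgorin's theorem in the manner of \citet{smith1970}. Let $P(t)=\prod_l(t-E(\theta_l))$, $Q(t)=\prod_i(t-E(\theta_i'))$ and $q_l=Q(E(\theta_l))/P'(E(\theta_l))$. By \eqref{eq:weier}, $k|q_l|\leq C_0R_l$. By the expansion \eqref{eq:lagrange}, $Q$ is the characteristic polynomial of $\operatorname{diag}(E(\theta_l))-q\mathbf 1^\top$. Hence every connected component of the union of the closed discs with centers $E(\theta_l)$ and radii $C_0R_l$ contains as many roots of $Q$ as centers.

Relabel so that $E(\theta_i')$ and $E(\theta_i)$ lie in the same component, and let $l$ index a largest disc of that component. For a constant $C_1\geq1$, we have $\rho(\theta_i,\theta_i')\leq C_1R_l$. If the component has more than one disc, we also have $g_l\leq C_1R_l$.

Call $l$ \emph{unresolved} if $g_l\leq10C_1R_l$, that is, if $b_l\geq cp_l$ with $c=(10C_1)^{-2}$. Let $u$ be the largest value of $C_1R_l$ over unresolved $l$, or zero if there are none. We have shown that
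\begin{equation}\label{eq:match}
\rho(\theta_i,\theta_i')\leq\max(u,\,g_i/10),\qquad i\in[k].
\end{equation}
Let $\Psi$ be the maximum of $u$ and of $g_lb_l$ over resolved $l$. A resolved $l$ has $b_l<p_l\leq1$, so the first claim of the lemma follows once we show $W_1(G,G')\lesssim\Psi$.

\textbf{Step 2: Clusters.} A \emph{cluster} is a connected component of the graph $\{(i,l):\rho_{il}\leq t\}$ on $[k]$, for some $t\geq0$. Clusters form a tree under inclusion. For a cluster $A\neq[k]$, let $s_A=\min_{i\in A,\,l\notin A}\rho_{il}$. The parent of $A$ has diameter at most $ks_A$, and $g_i\leq s_A$ for $i\in A$.

Suppose $s=s_A>10u$, and let $J$ consist of the points $\theta_i,\theta_i'$ with $i\in A$. By \eqref{eq:match}, we have $\rho(\theta_i,\theta_i')\leq s/10$ and $\rho(\theta_{i'},\theta_{i'}')\leq\rho_{ii'}/10$ whenever $i\in A$ and $i'\notin A$. So $J$ satisfies the hypotheses of Theorem~\ref{thm:multi}.

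For $l\in A$, the same bounds give $s+\rho(\theta_l,\theta_i')\gtrsim\rho_{il}$ for all $i\neq l$. The product in the theorem, centered at $\theta_l$, is therefore at least $cs^2\pi_l^4$. It follows that
\begin{equation}\label{eq:cluster}
s^{1-j}|m_j(\xi_J;\theta_l)|\lesssim\frac{\eps}{s\pi_l^4}\lesssim\Psi,\qquad j=0,1,2.
\end{equation}
For the last inequality, if $l$ is resolved then $\eps/(s\pi_l^4)\leq g_lb_l$. If it is unresolved, then $\eps/\pi_l^4\leq R_l^2\leq u^2$ and $s>u$.

\textbf{Step 3: Weights.} Let $G''=\sum_ip_i'\delta_{\theta_i}$, and choose an atom $x_A$ of $G$ in each cluster $A$. For a 1-Lipschitz function $\phi$, write $\phi(\theta_i)-\phi(x_{[k]})$ as a telescoping sum along the tree. As in \citet{heinrich2018}, this gives
$$W_1(G,G'')\lesssim\sum_{A\neq[k]}s_A\Big|\sum_{i\in A}(p_i'-p_i)\Big|.$$
Terms with $s_A\leq10u$ are $O(u)$. The others are $O(\Psi)$, by \eqref{eq:cluster} with $j=0$.

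\textbf{Step 4: Atoms.} We have $W_1(G'',G')\leq\sum_lp_l'\|\theta_l'-\theta_l\|$. If $g_l\leq10u$, then $\|\theta_l'-\theta_l\|\lesssim u$ by \eqref{eq:match}.

Otherwise $l$ is resolved, and we apply the first inequality of \eqref{eq:cluster} to $A=\{l\}$, with $s=g_l$. Writing $\theta_l'-\theta_l=(a,a')$, we have
$$m_0=p_l'-p_l,\qquad m_1=p_l'a,\qquad m_2=p_l'(a^2+a').$$
Since $a$ and $g_l$ are bounded, we obtain
$$|p_l'-p_l|\lesssim b_l,\qquad p_l'\|\theta_l'-\theta_l\|\lesssim g_lb_l.$$
Together with Step 3, this proves $W_1(G,G')\lesssim\Psi$.

For these same $l$, \eqref{eq:match} gives $\|\theta_l'-\theta_l\|\lesssim g_l$. The last display then yields $\|\theta_l'-\theta_l\|\lesssim g_lb_l/p_l$, where $b_l/p_l\leq1$. For the other $l$, the error is $O(u)$, and $u$ is either zero or a constant multiple of $g_i(b_i/p_i)^{1/2}$ for some $i$ with $b_i/p_i\geq c$. This proves the second claim.\qed

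\subsection{Proof of Corollary~\ref{cor:other}}

For (i), Proposition~\ref{prop:moments} and (H) allow us to apply \eqref{eq:transfer} with $\eps_n\asymp(\log n/n)^{1/2}$.

For (ii), define $M_n$ using the functions $\psi_l$ for order $\bar k$. Select a measure with the fewest atoms among those $H\in\calO_{\bar k}(\Theta)$ with $M_n(H)\leq L_0(\log n/n)^{1/2}$, and an arbitrary measure if there is none. For a sum $S_n$ of i.i.d.\ centered variables with bounded fourth moment, the inequality of \citet{fuk1971} states that
$$\mathbb P(|S_n|>x)\leq Cn/x^4+2e^{-cx^2/n}.$$
So for $L_0$ large, $G$ itself satisfies the constraint with probability at least $1-C/n$. On that event the selected measure lies in $\calO_k(\Theta)$, and is within $C(\log n/n)^{1/2}$ of $G$ in $D$. Its average risk is therefore at most $\bar\omega(C(\log n/n)^{1/2})+C/n$.

For (iii), a posterior draw $G^\dagger$ has the same joint law with the data as $G$ does. The triangle inequality gives $\calR_n(G^\dagger)\leq2\calR_n(G_n)$ for every estimator $G_n$, and randomization cannot reduce the Bayes risk.\qed

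\end{document}
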